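\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Lg}{{\mathcal L}g}
\newcommand{\Le}{{\mathcal L}e}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Legendre and the Lenstra constants in rank one\\
and their values for the Hurwitz continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
H.~Nakada proved that the Legendre and the Lenstra constants of the Rosen
continued fractions coincide. We prove this equality for two large classes of
continued fraction maps over an arbitrary non-uniform lattice of rank one,
assuming neither an invariant measure nor ergodicity. Examples show that it
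fails for general piecewise M\"obius maps. We also determine the two constants
for the complex continued fractions of A.~Hurwitz. Their common value is
$1/(1+\sqrt{2+\sqrt2})$ for the Gaussian integers and $1/(1+\sqrt3)$ for the
Eisenstein integers. \\
{\bf Subject Classification}: 11K50, 11J70, 37A44
\end{abstract}

\section{Introduction}
Let $p_n/q_n$ be the regular convergents of an irrational number $x$. Two
classical results single out the number $\frac12$.

\medskip\noindent
{\bf Theorem} (Legendre) {\it Every fraction with
$|x-\frac pq|<\frac1{2q^2}$ is a convergent of $x$, and no larger constant has
this property.}

\medskip\noindent
{\bf Theorem} (Bosma, Jager and Wiedijk \cite{BJW}) {\it For a.e.\ $x$ the
numbers $q_n^2|x-p_n/q_n|$ have a limiting distribution function. It equals
$t/\ln2$ on $[0,\frac12]$ and $(1-t+\ln 2t)/\ln 2$ on $[\frac12,1]$.}

\medskip
For any continued fraction algorithm, the best constant in the first statement
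is called its Legendre constant. The point at which the distribution function
ceases to be proportional to $t$ (to $t^d$ in dimension $d$) is called its
Lenstra constant.

Nakada \cite{N1} proved that the two agree for the Rosen continued fractions.
He stated the same conclusion for interval maps under four hypotheses: there is
an absolutely continuous invariant probability measure, any admissible sequence
may follow a large digit, the Legendre constant is positive, and it lies below
a bound coming from the group. This applies to $\alpha$-continued fractions,
see \cite{Nt}, \cite{JK}. The equality was later proved for the mediant Rosen
maps \cite{KNS} and for the complex algorithm of J.~Hurwitz \cite{N2}.

Less is known about the nearest integer complex continued fractions of
A.~Hurwitz \cite{Hu}. Ei, Ito, Nakada and Natsui \cite{EINN} showed that the
Gaussian Legendre constant is positive, and He and Xiong \cite{HX} showed that
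it is at least $\frac14$. Theorems of Legendre type over other imaginary
quadratic fields are in \cite{ENN1} and \cite{Pa}. As far as we know, the
exact constant has not been found for either of A.~Hurwitz's two algorithms.

In \S2 we count approximations by the cusps of a rank one lattice. In \S3 we
prove that the Legendre constant equals the Lenstra constant (Theorem 2) in two
situations. The first is that of maps given by an inversion followed by
reduction to a fundamental domain with thin boundary, with some iterate
uniformly expanding. It includes the Rosen and $\alpha$-continued fractions and
the usual complex, quaternionic and Heisenberg algorithms, and none of the four
hypotheses has to be checked. The second is that of arbitrary measurable
expanding maps which respect the symmetries of the cusp and have a positive
Legendre constant. For a general map one must allow a null set of exceptions in
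Legendre's theorem. We show by examples that this is necessary, and that the
equality does not hold for all maps. In \S4 we prove (Theorem 3) that for the
Hurwitz continued fractions both constants are equal to
\[
\left\{\begin{array}{ll}
\dfrac1{1+2\cos\frac\pi8}=0.35115\ldots & \text{for the Gaussian integers},\\[3mm]
\dfrac1{1+2\cos\frac\pi6}=0.36602\ldots & \text{for the Eisenstein integers}.
\end{array}\right.
\]
Here Legendre's theorem holds for every complex number and every way of
breaking ties. The nearest integer maps over ${\bf Q}(\sqrt{-2})$,
${\bf Q}(\sqrt{-7})$ and ${\bf Q}(\sqrt{-11})$ are covered by Theorem 2, but we
do not compute their constants.

\section{Diophantine Approximation in Rank One}
Let ${\bf H}$ be a real, complex, quaternionic or octonionic hyperbolic space,
and let $\Gamma$ be a lattice in its full isometry group with a parabolic fixed
point $\infty$. Then $X=\partial{\bf H}\setminus\{\infty\}$ is ${\bf R}^d$ or a
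group of Heisenberg type. We write $|x-y|$ for the Euclidean or the Cygan
distance, and normalize Haar measure $m$ so that a ball of radius $R$ has
measure $R^d$. Let $P=\Gamma\infty$. Its elements are called cusps.

We use the following standard facts (see \cite{CDKR}, \cite{LV}). The
stabilizer $\Gamma_\infty$ acts on $X$ properly and cocompactly by isometries.
If $G\in\Gamma$ and $r=G^{-1}\infty\ne\infty$, there is a number $q(r)>0$,
depending only on $r$, such that
\begin{equation}\label{inv}
|Gx-Gy|=\frac{|x-y|}{q(r)^2|x-r|\,|y-r|},\qquad
|Gx-G\infty|=\frac1{q(r)^2|x-r|}.
\end{equation}
If $|G'(x)|$ denotes the dilation of $G$ at $x$, the Jacobian is $|G'(x)|^d$.
Finally $c:=\inf_{r\neq\infty}q(r)$ is positive. For the modular group and the
groups of \S4, $q(r)$ is the modulus of the denominator of $r$, and $c=1$.

For $G$ and $r$ as above we put
\[
\Theta(x,r)=q(r)^2|x-r|,\qquad h(x,r)=q(r)|x-r|=|G'(x)|^{-1/2},
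\]
and $\ell(x,r)=-2\ln h(x,r)$. We set $q(\infty)=0$ and $h(x,\infty)=1$. By
(\ref{inv}) and the chain rule, $\Theta(x,r)=1/|Gx-G\infty|$, and for any other
finite cusp $s$,
\begin{equation}\label{move}
h(x,s)=h(x,r)\,h(Gx,Gs),\qquad
\Theta(x,s)=\Theta(Gx,Gs)\,\frac{|G\infty-Gs|}{|G\infty-Gx|}.
\end{equation}
Likewise $\Delta(r,s)=q(r)q(s)|r-s|$, with $\Delta(r,\infty)=\Delta(\infty,r)=q(r)$,
equals $q(Gs)$ and is $\Gamma$-invariant. With the triangle inequality this gives
\begin{equation}\label{det}
c\le\Delta(r,s)\le q(r)h(x,s)+q(s)h(x,r)\qquad(r\ne s).
\end{equation}
For $x\in X\setminus P$ let
\[
\cN(x,t,S)=\{r\in P:\ \Theta(x,r)<t,\ 0<\ell(x,r)\le S\}.
\]

\begin{Th}
There is a constant $\kappa=\kappa(\Gamma)>0$ with the following property. Let
$E\subset X$ be a $\Gamma_\infty$-invariant Borel set, occupying the proportion
$\bar m(E)$ of $\Gamma_\infty\backslash X$. Then for a.e.\ $x$ and all $t>0$,
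\[
\lim_{S\to\infty}\frac1S\,\sharp\{G^{-1}\infty\in\cN(x,t,S):\ G\in\Gamma,\ Gx\in E\}
=\kappa\,\bar m(E)\,t^d .
\]
\end{Th}

Laws of this kind are familiar from the study of cusp excursions, see
\cite{Su}, \cite{Ha}, \cite{N1}. We give the proof because we need the set $E$
and all $t>0$. First we note a uniform bound.

\begin{lem}\label{count}
The number of cusps with $\Theta(x,r)<t$ and $Q\le q(r)\le2Q$ is bounded
independently of $x$ and $Q$. Consequently $\sharp\cN(x,t,S)\le C_t(S+1)$.
\end{lem}
\begin{proof}
These cusps lie within $t/Q^2$ of $x$ and are $c/(4Q^2)$-separated by
(\ref{det}). On $\cN(x,t,S)$ we have $c\le q(r)\le te^{S/2}$.
\end{proof}

\noindent\underline{\bf Proof of the theorem.}
Describe a unit tangent vector of ${\bf H}$ by its forward end point $x$, its
backward end point $w$ and a horospherical coordinate $\tau$ at $x$. An
isometry acts by
\[
G(x,w,\tau)=(Gx,\,Gw,\,\tau-\ln|G'(x)|).
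\]
The geodesic flow translates $\tau$, and the Liouville measure is
$|x-w|^{-2d}dm(x)\,dm(w)\,d\tau$. On the quotient by $\Gamma$ this measure is
finite and the flow is ergodic \cite{Ma}.

Let $f$ be the indicator function of $\{x\in E,\ |x-w|>1/t,\ 0\le\tau\le1\}$
and let $F=\sum_{G\in\Gamma_\infty\backslash\Gamma}f\circ G$. Since
$\int_{|x-w|>1/t}|x-w|^{-2d}dm(w)=t^d$, the mean of $F$ on the quotient is
$\kappa\bar m(E)t^d$, with $\kappa$ depending only on $\Gamma$. Along the
geodesic $(x,w)$, the term belonging to $r=G^{-1}\infty$ is the indicator of
$\ell(x,r)\le\tau\le\ell(x,r)+1$ if $Gx\in E$ and $|Gx-Gw|>1/t$, and is zero
otherwise. By the theorems of Birkhoff and Fubini, for a.e.\ $x$ there is
$w\in X\setminus\{x\}$ such that, for all rational $t>0$,
\[
\frac1S\,\sharp\{r:\ Gx\in E,\ |Gx-Gw|>1/t,\ 0<\ell(x,r)\le S\}
\longrightarrow\kappa\,\bar m(E)\,t^d .
\]
By (\ref{inv}), $\Theta(x,r)|Gx-Gw|=|x-w|/|r-w|$. This tends to $1$ as
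$\ell(x,r)\to\infty$, because $|x-r|\le h(x,r)/c$. The theorem follows from
Lemma \ref{count} and monotonicity in $t$. \qed

\section{Continued Fraction Maps}
Let $K\subset X$ be a Borel set of positive measure. In this section the points
to be expanded are never cusps. A {\it continued fraction map} is a map
$Tx=M(x)x$ of $K\setminus P$ into itself, where $M$ is a Borel function with
values in $\Gamma$ and $|M(x)'(x)|>1$. We put
\[
G_n=G_n(x)=M(T^{n-1}x)\cdots M(x),\qquad r_n=r_n(x)=G_n^{-1}\infty ,
\]
and call $r_1,r_2,\ldots$ the convergents of $x$. For the Gauss map,
$r_{n+1}=p_n/q_n$. We write $\Theta_n$, $h_n$, $\ell_n$ for the values of
$\Theta$, $h$, $\ell$ at $(x,r_n)$. Then $\ell_n=\ln|(T^n)'(x)|$ increases
strictly from $\ell_0=0$.

The {\it Legendre constant} $\Lg$ is the supremum of the $t\ge0$ such that, for
a.e.\ $x\in K$, every cusp with $\Theta(x,r)<t$ and $h(x,r)<1$ is a convergent
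of $x$. The condition $h(x,r)<1$ holds for all convergents. It is automatic if
$t\le c$, as is the case in the classical examples.

Let $A_N(t)=\sharp\{1\le n\le N:\Theta_n<t\}$. The {\it Lenstra constant} $\Le$
is the supremum of the $t>0$ such that, for a.e.\ $x\in K$,
\begin{equation}\label{len}
\lim_{N\to\infty}\frac{A_N(t')}{A_N(t)}=\Bigl(\frac{t'}{t}\Bigr)^d
\qquad(0<t'\le t).
\end{equation}
It is $0$ if there is no such $t$. Ratios make sense without a finite invariant
measure (compare \cite{KNS}). The Corollary below returns to the usual
normalization.

We call $T$ {\it symmetric} if, outside a null set, $r_1(\gamma x)=\gamma r_1(x)$
whenever $\gamma\in\Gamma_\infty$ and $x,\gamma x\in K$. In that case
$M(\gamma x)\gamma M(x)^{-1}\in\Gamma_\infty$, so by induction
$r_n(\gamma x)=\gamma r_n(x)$ for all $n$, outside a $\Gamma$-invariant null
set. Every continued fraction map on a fundamental domain of $\Gamma_\infty$ is
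symmetric.

We call $T$ {\it proper} if the following hold.
\begin{itemize}
\item[(P1)] $K$ is bounded, $X$ is the disjoint union of the sets $aK$ for $a$
in a subgroup $\Lambda$ of $\Gamma_\infty$, and $M(x)\in\Lambda\sigma(x)$, where
$\sigma:K\to\Gamma$ takes finitely many values.
\item[(P2)] $|(T^k)'|\ge2$ for some $k$.
\item[(P3)] The union $Z$ of the boundaries in $X$ of the level sets of $\sigma$
is thin: there are $C,\beta>0$ with
$m\{z\in B:\dist(z,Z)\le\delta\}\le C(\delta/R)^\beta m(B)$
for every ball $B$ of radius $R$ and every $\delta>0$.
\end{itemize}
Usually $\sigma$ is a fixed inversion and $Z=\partial K$. Condition (P3) holds
if $Z$ lies in a real algebraic hypersurface: the similarities of $X$ are affine
maps, so it reduces to the usual bound for tubes around hypersurfaces of bounded
degree. Thus the Rosen maps, the $\alpha$-continued fraction maps with
$0<\alpha\le1$, and the discrete proper Iwasawa continued fractions of \cite{LV}
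with semi-algebraic domain are all proper.

\begin{Th}
Let $T$ be a continued fraction map.

{\rm(a)} If $T$ is proper, then $\Lg=\Le>0$.

{\rm(b)} If $T$ is symmetric and $\Lg>0$, then $\Lg=\Le$.

{\rm(c)} Let $d=1$, let $T$ be symmetric, and let $q(r_1(x))$ be bounded. Suppose
that for some $t,C>0$ and a.e.\ $x$ we have $A_N(t')/N\to Ct'$ for $0<t'\le t$.
Then $\Lg\ge t$, and hence $\Lg=\Le$.
\end{Th}

The starting point is Nakada's idea \cite{N1} that a single failure of
Legendre's theorem can be reproduced after a large digit. We must show that this
happens with positive frequency, without any ergodic theory for $T$. For proper
maps this takes two lemmas, the first of which is a standard argument.

\begin{lem}\label{exist}
Let $T$ be proper. Then $\Theta_n$ is uniformly bounded, and there is $\eta_0>0$
such that every cusp with $\Theta(x,r)<\eta_0$ is a convergent $r_n$ with
$h_{n-1}\ge c/(2q(r))$. In particular $\Lg>0$.
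\end{lem}
\begin{proof}
By (P1), $\Delta(r_n,r_{n+1})=q(r_1(T^nx))$ is at most a constant $C_1$. The
triangle inequality gives $q(r_{n+1})h_n\le q(r_n)h_{n+1}+C_1$. Divide by
$h_nh_{n+1}$ and sum. By (P2),
\[
\Theta_n\le q(r_n)h_{n-1}\le C_1\sum_{k=1}^n\frac{h_{n-1}h_n}{h_{k-1}h_k}\le C_2 .
\]
Given $r$, let $n\ge1$ be the least index with $q(r)h_n<c/2$. Then
$q(r_n)\le2C_2q(r)/c$, so
$q(r)h_n+q(r_n)h(x,r)<c/2+2C_2\Theta(x,r)/c$. If $\Theta(x,r)<c^2/(4C_2)$, then
(\ref{det}) forces $r=r_n$.
\end{proof}

\begin{lem}\label{full}
Let $T$ be proper and let $E\subset K$ have positive measure. For all
sufficiently small $\eta>0$,
\[
\liminf_{S\to\infty}\frac1S\int_K\sharp\{n\ge1:\ \ell_n\le S,\ \Theta_n<2\eta,\
T^nx\in E\}\,dm(x)>0 .
\]
\end{lem}
\begin{proof}
The constants implied by $\ll$ and $\asymp$ will not depend on $\eta$. Consider
the pairs $(x,r)\in K\times P$ with $\eta/2\le\Theta(x,r)<\eta$, measured by $m$
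times counting measure. A pair has {\it level} $j$ if $u/2<q(r)^{-2}\le u$, where
$u=2^{-j}$. The levels are bounded below. By Theorem 1 and Fatou's lemma, the
pairs of level at most $J$ have measure $\gg\eta^dJ$ for large $J$.

Take a pair of level $j$. By Lemma \ref{exist}, $r=r_n(x)$ and $h_k^2\gg u$ for
$0\le k<n$. Also, for every $x$ and $k\ge1$,
\begin{equation}\label{pole}
|x-r_k|=h_k^2/\Theta_k\gg h_k^2 .
\end{equation}
Write $G_k=G_k(x)$. The set $K$ is bounded and $|T^nx-G_n\infty|=1/\Theta_n$.
So for small $\eta$, (\ref{inv}) shows that every $x'\in G_n^{-1}K$ satisfies
\begin{equation}\label{cell}
\eta/4<\Theta(x',r)<2\eta,\qquad |x-x'|\le C_3\eta^2u .
\end{equation}
By (\ref{inv}) and (\ref{pole}), $|G_kx-G_kx'|\le2C_3\eta^2u/h_k^2$ for $k<n$.
Call the pair {\it good} if
\[
\dist(T^kx,Z)>2C_3\eta^2u/h_k^2\qquad(0\le k<n).
\]
Balls are connected. So for a good pair and $k<n$, the point $G_kx'$ lies in $K$,
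in the same level set of $\sigma$ as $T^kx$. Also $G_nx'\in K$. Induction with
(P1) gives $G_k(x')=G_k$ for all $k\le n$. Thus $G_n^{-1}K$ is a full cylinder.

We show that most pairs are good. For a power $v$ of $2$, let $W_v$ be the set of
$x\in K$ for which some $k\geq0$ satisfies $v/2<h_k^2\le v$ and
$\dist(T^kx,Z)\le4C_3\eta^2u/v$. We claim that there is a constant $c_1>0$ such
that every ball $B$ of radius $R\le c_1v$ satisfies
\begin{equation}\label{thin}
m(W_v\cap B)\ll(\eta^2u/R)^\beta\,m(B).
\end{equation}
Consider the elements $G=G_k(x)$ with $x\in B\cap K$ and $v/2<h_k^2\le v$. Let $L$
be a similarity taking the unit ball to the ball of radius $v$ concentric with
$B$. In the coordinates of \S2, the isometry $GL$ maps $(L^{-1}x,\infty,0)$ to
$(T^kx,G\infty,\ln(h_k^2/v))$. Both vectors lie in fixed compact sets, since $K$
and $\Theta_k$ are bounded. So $GL$ lies in a fixed compact set $\mathcal C$ of
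isometries, and there are at most $\sharp(\Gamma\cap\mathcal C\mathcal C^{-1})$
such $G$. If $c_1$ is small, (\ref{pole}) shows that each of them multiplies
distances in $B$ by a factor $\asymp1/v$. Now (P3) gives (\ref{thin}).

If a pair of level $j$ is not good, then $x\in W_v$ for some $u\ll v\le1$. We bound
the measure of the pairs of level $j$ with $x\in W_v$ in two ways. By (\ref{det}),
only $O(u^{-d})$ cusps occur at this level, and (\ref{thin}) for the balls of
radius $\eta u$ around them gives $O(\eta^{d+\beta})$. Covering $K$ by
$O(v^{-d})$ balls of radius $c_1v$ and using Lemma \ref{count} gives
$O((u/v)^\beta)$. So the pairs of level $j$ which are not good have measure
\[
\ll\sum_{v\gg u}\min\{\eta^{d+\beta},(u/v)^\beta\}\ll\eta^{d+\beta}\ln(1/\eta).
\]
Hence, for small $\eta$ and large $J$, the good pairs of level at most $J$ have
measure $\gg\eta^dJ$.

Let $\mathcal G_J$ be the set of elements $G_n(x)$ coming from these pairs. Then
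$\sum_{G\in\mathcal G_J}m(G^{-1}K)\gg\eta^dJ$. By (\ref{cell}),
$|G'|=q(r)^2/\Theta^2$ varies by a bounded factor on $G^{-1}K$, so
$\sum_{G\in\mathcal G_J}m(G^{-1}E)\gg\eta^dJ\,m(E)$. If $x'\in G^{-1}E$, then
$G=G_n(x')$ for an $n$ with $T^nx'\in E$, $\Theta_n<2\eta$ and
$\ell_n\le J\ln2+\ln(32/\eta^2)$. Different $G$ give different $n$, and the lemma
follows.
\end{proof}

Theorem 2 rests on the next two propositions.

\begin{prop}\label{easy}
For every continued fraction map, $\Lg\le\Le$.
\end{prop}
\begin{proof}
Let $0<t\le\Lg$. For a.e.\ $x$, all elements of $\cN(x,t,S)$ are convergents. By
Theorem 1, $\ell_N\to\infty$ and
\begin{equation}\label{lin}
A_N(t)=\sharp\cN(x,t,\ell_N)\sim\kappa t^d\ell_N .
\end{equation}
The same holds for all smaller $t$, which gives (\ref{len}).
\end{proof}

Let $D(x,t,S)$ be the number of elements of $\cN(x,t,S)$ which are not
convergents of $x$.

\begin{prop}\label{miss}
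Let $t>\Lg$. If $T$ is symmetric, then $\liminf_{S\to\infty}D(x,t,S)/S>0$ for
a.e.\ $x$. If $T$ is proper, then $\limsup_{S\to\infty}D(x,t,S)/S>0$ on a set of
positive measure.
\end{prop}
\begin{proof}
As $P$ is countable, there are a cusp $s$, numbers $t_1<t$ and $b$, and a set
$E\subset K$ of positive measure with the following property. For every $z\in E$
we have $\Theta(z,s)<t_1$ and $0<\ell(z,s)\le b$, and $s$ is not a convergent of
$z$. Note that $|z-s|\le1/c$. Choose $\eta>0$ with $t_1(1+\eta/c)<t$ and
$2\eta e^{b/2}<c$.

Suppose that $G\in\Gamma$, that $Gx\in E$, and that $r=G^{-1}\infty$ is a finite
cusp with $\Theta(x,r)<\eta$. Put $r^*=G^{-1}s$. By (\ref{move}),
\begin{equation}\label{star}
\Theta(x,r^*)<t,\qquad 0<\ell(x,r)<\ell(x,r^*)\le\ell(x,r)+b .
\end{equation}
Different $r$ give different $r^*$. Otherwise the right side of (\ref{det}),
applied to the two cusps, would be at most $2\eta e^{b/2}<c$.

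Now suppose that $r=r_n(x)$. If $G=G_n(x)$, the later convergents of $x$ are the
cusps $G^{-1}r_k(Gx)$, $k\geq1$. If $T$ is symmetric, this holds for every choice
of $G$, for a.e.\ $x$. In both cases $r^*$ is not a later convergent. By
(\ref{star}) it is none of $r_1,\ldots,r_n$ either.

In the symmetric case, then, at least one of $r$ and $r^*$ is not a convergent.
Theorem 1 gives, for a.e.\ $x$,
\[
\liminf_{S\to\infty}D(x,t,S)/S\ge\tfrac12\kappa\,\bar m(\Gamma_\infty E)\,\eta^d>0 .
\]
In the proper case Lemma \ref{full} gives
$\liminf S^{-1}\int_KD(x,t,S)\,dm>0$. By Lemma \ref{count} and bounded
convergence, $D(x,t,S)/S$ cannot tend to $0$ almost everywhere.
\end{proof}

\noindent\underline{\bf Proof of Theorem 2.}
In (a) and (b) we have $0<\Lg\le\Le$, by Lemma \ref{exist} and Proposition
\ref{easy}. Suppose that (\ref{len}) holds for some $t>\Lg$, and take
$0<t'\le\Lg$. For a.e.\ $x$ and $\ell_N\le S<\ell_{N+1}$,
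\[
A_N(t')=\sharp\cN(x,t',S),\qquad A_N(t)=\sharp\cN(x,t,S)-D(x,t,S).
\]
By Theorem 1 and (\ref{len}), $D(x,t,S)=o(S)$ almost everywhere. This contradicts
Proposition \ref{miss}.

For (c), fix a typical $x$. The hypothesis and Lemma \ref{count} give
$N\ll\ell_N$, so $r_n\to x$. We show that omitting a good approximation costs
many steps. Let $\eta$ be small, and let $r=G^{-1}\infty$ be a non-convergent with
$\Theta=\Theta(x,r)<\eta$. The finite cusps $s_n=Gr_n$ start at $s_0=G\infty$, at
distance $1/\Theta$ from $Gx$, and tend to $Gx$. Their steps
$|s_n-s_{n+1}|\le\Delta(r_n,r_{n+1})/c^2$ are bounded. Hence $\gg1/\Theta$ indices
$n$ satisfy
\[
\frac1{3\Theta}\le|s_n-Gx|\le\frac2{3\Theta}.
\]
For such $n$, (\ref{move}) gives $h_n/h(x,r)\ge c/(3\Theta)>1$, and (\ref{inv}) gives
\[
\frac{|x-r_n|}{|x-r|}=\frac{|s_n-Gx|}{|s_n-s_0|}\in[\tfrac15,2].
\]
If one index belonged to two such cusps $r\ne r'$, their distances from $x$ would
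differ by a factor of at most $10$. Then
$\Delta(r,r')\le\eta(\sqrt{10}+1/\sqrt{10})<c$, which is impossible. Therefore
\begin{equation}\label{cost}
\sum 1/\Theta(x,r)\ll N\ll\ell_N ,
\end{equation}
where the sum is over the non-convergents in $\cN(x,\eta,\ell_N)$.

Pass to a subsequence along which $N/\ell_N$ has a limit $\nu$. By Theorem 1,
$D(x,t',\ell_N)/\ell_N\to(\kappa-\nu C)t'$ for all $t'\le t$. For each small $t'$,
the range $t'/2\le\Theta<t'$ thus contributes at least
$(\kappa-\nu C+o(1))\ell_N/2$ to (\ref{cost}). There are arbitrarily many disjoint
ranges, so $\kappa=\nu C$. Then $D(x,t,\ell_N)=o(\ell_N)$ along the subsequence,
and Proposition \ref{miss} gives $t\le\Lg$. \qed

\medskip\noindent
{\bf Corollary} {\it In case {\rm(a)} or {\rm(b)}, suppose that $T$ has an
ergodic invariant probability measure equivalent to $m|_K$, with Lyapunov
exponent $\chi$. Then $A_N(t)/N\to\kappa\chi t^d$ a.e.\ for $0<t\le\Lg$. On no
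longer interval $(0,t_1]$ is there a limit proportional to $t^d$ almost
everywhere.}

\begin{proof}
We have $\ell_N/N\to\chi>0$ a.e., and $\chi<\infty$ by (\ref{lin}) since
$A_N\le N$. Now use (\ref{lin}) and $\Le=\Lg$.
\end{proof}

\noindent\underline{\bf Some remarks.}
Below, $g^2=(3-\sqrt5)/2=0.3819\ldots$ is the Legendre constant of the real
nearest integer continued fraction, which is the Rosen fraction of index $3$
(see \cite{N1}).

(1) If $T$ is proper, Legendre's theorem holds with the constant $\Lg$ at
{\it every} $x$ whose orbit avoids $Z$. Indeed, given $r$, choose $N$ with
$h_N<h(x,r)$. The elements $G_1,\ldots,G_N$ are constant near $x$, and for almost
all nearby points $r$ is among the first $N$ convergents. For the Rosen maps, $Z$
consists of three cusps \cite{BKS}. So no irrational point is exceptional, and we
recover the theorem of \cite{N1}.

(2) In general the null set cannot be avoided. In the domain $[-\frac12,\frac12)$
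of the nearest integer map, replace one irrational $x_0\in(\frac13,0.38)$ by
$x=x_0-1$. The map stays proper, with $\Le=g^2$. The convergents of $x$ begin with
$0$ and $-\frac12$, and $h(x,-\frac12)<h(x,-1)$. So $-1$ is not a convergent,
although $\Theta(x,-1)=x_0<g^2$.

(3) The condition $\Lg>0$ is needed in (b). The square of the Gauss map is
symmetric for $PSL(2,{\bf Z})$. All its convergents lie on one side of $x$, so
$\Lg=0$. But $\Le=\frac12$, since the Gauss map is mixing and so the proof in
\cite{BJW} applies to every second convergent.

(4) The condition $\Lg>0$ alone is not sufficient. Let $T_0x=\dist(1/x,{\bf Z})$
on $(0,\frac12)$ and let $I=(0.36,0.37)$. On $(0,\frac12)\cup(I+1)$ put
\[
Tx=\begin{cases}T_0x+1&\text{if }3-1/x\in I,\\
T_0^2(x-1)&\text{if }x\in I+1,\\ T_0x&\text{otherwise.}\end{cases}
\]
Each visit to $I+1$ omits one nearest integer convergent. At time $0$ the omitted
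convergent has $\Theta=x-1\in I$. At a later visit, in the coordinates of $T_0$,
we have $z=G_nx\in I$ and $y=G_n\infty\in[2,4]$, because nearest integer
denominators increase. By (\ref{move}) the omitted convergent then has
$\Theta=zy/(y-z)>0.39$. Hence $\Lg=0.36<g^2\le\Le$.

\section{Hurwitz Continued Fractions}
Let $\cO$ be ${\bf Z}[i]$ or ${\bf Z}[\zeta]$, where $\zeta=e^{\pi i/3}$. The
letter $\ve$ always denotes a unit of $\cO$. Let
\[
K=\{z\in{\bf C}:\ \re(z\bar\ve)\le\tfrac12\ \text{for all}\ \ve\}.
\]
This is the closed square or hexagon of points for which $0$ is a nearest
integer. Its radius $R_0$ is $1/\sqrt2$ or $1/\sqrt3$. A {\it Hurwitz expansion}
of $x\in{\bf C}$ is given by any choice of $a_n\in\cO$ with
\[
x_0=x-a_0\in K,\qquad x_n=1/x_{n-1}-a_n\in K ,
\]
and it stops if $x_n=0$. Let $G_n$ be the resulting M\"obius map $x\mapsto x_n$.
The convergents are $p_n/q_n=G_n^{-1}0$, $n\ge0$. We put
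\[
\rho=\sqrt{2+\sqrt2}\quad\text{for }{\bf Z}[i],\qquad
\rho=\sqrt3\quad\text{for }{\bf Z}[\zeta].
\]

\begin{Th}
Let $x\in{\bf C}$ and $p,q\in\cO$, $q\ne0$. If
\[
\Bigl|x-\frac pq\Bigr|<\frac1{(1+\rho)\,|q|^2},
\]
then $p/q$ is a convergent of every Hurwitz expansion of $x$. With any larger
constant in place of $1/(1+\rho)$, this fails on a non-empty open set of $x$. In
particular, $\Lg=\Le=1/(1+\rho)$.
\end{Th}

We use the group $\Gamma$ generated by the translations by $\cO$, the maps
$z\mapsto\ve z$ and $z\mapsto\bar z$, and the inversion $\iota z=1/\bar z$. Let
$B(w,R)$ denote the open disc. If $|w|>R$, then
\[
\iota B(w,R)=B\Bigl(\frac{w}{|w|^2-R^2},\frac{R}{|w|^2-R^2}\Bigr).
\]
So $\iota$ preserves the disc when $|w|^2=R^2+1$. Also $\iota$ exchanges
$B(\ve,1)$ and the half plane $\re(z\bar\ve)>\frac12$.

The domain of the natural extension is complicated \cite{EINN}, but we only need
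to know that it avoids certain discs. Let $\Omega_0={\bf C}\times\{\infty\}$,
\[
\Omega_{k+1}=\{(\gamma\iota x,\gamma\iota y):\ \gamma\in\Gamma_\infty,\
(x,y)\in\Omega_k,\ x\in K\setminus\{0\}\},
\]
and $\Omega=\bigcup_k\Omega_k$. Each $\Omega_k$ is $\Gamma_\infty$-invariant. The
linear maps in $\Gamma_\infty$ preserve $K$ and commute with $\iota$. Hence every
$(x,y)\in\Omega_{k+1}$ has a {\it predecessor}
\[
(x',y')=(\iota(a-x),\,\iota(a-y))\in\Omega_k,\qquad a\in\cO,\quad
x'\in K\setminus\{0\}.
\]
The point $a-x$ lies outside $B(0,1)$ and outside all $B(\ve,1)$. Thus
\begin{equation}\label{r1}
v\in\cO,\ x\in B(v,1)\quad\Longrightarrow\quad|a-v|>1 .
\end{equation}
The statements about $\Omega$ below are trivial on $\Omega_0$. In each proof we
take a counterexample with $k$ minimal and examine its predecessor. The first
lemma is a form of Hurwitz's argument \cite{Hu} for the growth of the
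denominators.

\begin{lem}\label{A}
If $(x,y)\in\Omega$ and $v\in\cO$, then $B(v,1)$ does not contain both $x$ and $y$.
\end{lem}
\begin{proof}
Otherwise $x',y'\in\iota B(b,1)$, where $b=a-v$ and $|b|^2\ge2$. If $|b|^2=2$,
this disc is $B(b,1)$. If $|b|^2\ge4$, it lies in $B(0,1)$. If $|b|^2=3$, then
$b=\ve+\ve'$ with $|\ve-\ve'|=1$, and the disc is $B(b/2,1/2)\subset B(\ve,1)$.
Each case contradicts minimality.
\end{proof}

We apply this to the predecessor. Since $x'\in B(0,1)$ and
$\iota B(2,1)\subset B(1,1)$, we get
\begin{equation}\label{r2}
|a-y|\le1,\qquad\text{and}\qquad
x\in B(a-2,1)\ \Longrightarrow\ \re y\ge\re a-\tfrac12 .
\end{equation}

\begin{lem}\label{B}
If $(x,y)\in\Omega$ and $x\in K$, then $|\iota y+\ve|\le\rho$ for every $\ve$.
\end{lem}
\begin{proof}
Let $\mu=1/(\rho^2-1)$. The inequality is equivalent to
$y\notin B(\mu\ve,\mu\rho)$.

\smallskip
{\it Eisenstein case.} Here $\mu=\frac12$. We prove that for all
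$(x,y)\in\Omega$, $v\in\cO$ and $\ve$,
\begin{equation}\label{eis}
x\in B(v,1)\quad\Longrightarrow\quad y\notin B(v+\ve/2,\sqrt3/2).
\end{equation}
In a minimal counterexample we may assume that $v=0$ and $\ve=1$. The predecessor
satisfies (\ref{eis}), so $|a-y+\ve'|\le\sqrt3$ for all units $\ve'$. Choosing
$\ve'$ within angle $\pi/6$ of $a-y$, we get
$|a-y|^2+\sqrt3|a-y|+1\le3$, and so $|a-y|<0.8$. Thus $|a-\frac12|<1.67$. As
$|a|>1$ by (\ref{r1}), $a$ is $2$, $1+\zeta$ or $1+\bar\zeta$.

If $a=2$, then (\ref{r2}) gives $\re y\ge\frac32>\frac{1+\sqrt3}2$, which is
impossible. By symmetry it remains to treat $a=1+\zeta$. Then
$x'\in B(a/2,1/2)\subset B(\zeta,1)$. Also $a-y$ lies in
$B(\zeta+\frac12,\frac{\sqrt3}2)$. This disc is preserved by $\iota$, so it
contains $y'$. Hence the predecessor violates (\ref{eis}).

\smallskip
{\it Gaussian case.} Here $\mu=\sqrt2-1$ and $\mu\rho=\sqrt{2-\sqrt2}$. Put
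\[
w_1=2-\tfrac1{\sqrt2}+\tfrac i{\sqrt2},\qquad
w_2=i\bar w_1=2+2i-w_1,\qquad R=\sqrt{4-2\sqrt2}=1.082\ldots
\]
Since $|w_j|^2=R^2+1$, the discs $B_j=B(w_j,R)$ are preserved by $\iota$. We first
prove that for $(x,y)\in\Omega$,
\begin{equation}\label{corner}
x\in K\cap B(1+i,1)\quad\Longrightarrow\quad y\notin B_1\cup B_2 .
\end{equation}
In a minimal counterexample we may assume that $y\in B_1$, using
$z\mapsto i\bar z$. The point $x$ lies in $B(v,1)$ for $v=0,1,i,1+i$. By
(\ref{r1}), $a$ is at distance more than $1$ from these four points. By
(\ref{r2}), $|a-w_1|<1+R<2.09$. This leaves $a\in\{3,\ 3+i,\ 2+2i,\ 2-i\}$.
\begin{itemize}
\item If $a=3$ or $3+i$, then (\ref{r2}) gives $\re y\ge\frac52>\re w_1+R$, which
is impossible.
\item If $a=2+2i$, then $a-x\in B(1+i,1)$ and $a-y\in B_2$. Both discs are
preserved by $\iota$, so $(x',y')$ violates (\ref{corner}).
\item If $a=2-i$, then $a-x\in B(1-i,1)$, and $\overline{a-y}$ lies in the disc of
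radius $R$ around $\frac1{\sqrt2}+i(1+\frac1{\sqrt2})$. Its imaginary part is at
most $1<\frac32$, so it is closer to $w_2$ than to that centre. Thus
$\overline{a-y}\in B_2$, and the conjugate of $(x',y')$ violates (\ref{corner}).
\end{itemize}
This proves (\ref{corner}).

Now suppose that $x\in K$ and that $y$ lies in one of the discs
$B(\mu\ve,\mu\rho)$. After a rotation, $|\im y|\le\re y$, and then
$y\in B(\mu,\mu\rho)$. From $|a|>1$ and $|a-y|\le1$ we get $\re a\ge0$ and
$|a-\mu|<1.77$. So $a$ is $2$ or $1\pm i$. If $a=2$, then
$\re y\ge\frac32>\mu+\mu\rho$, which is impossible. By symmetry it remains to
treat $a=1+i$. Then $x'\in K\cap B(1+i,1)$ and $a-y\in B(1+i-\mu,\mu\rho)$. Since
\[
|1+i-\mu-w_2|^2=10-7\sqrt2=(R-\mu\rho)^2,
\]
the last disc lies in $B_2$. So $y'\in B_2$, contrary to (\ref{corner}).
\end{proof}

Theorem 3 follows from the next two propositions and Theorem 2(a).

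\begin{prop}
If a finite cusp $r$ is not a convergent of some Hurwitz expansion of $x$, then
$\Theta(x,r)\ge1/(1+\rho)$.
\end{prop}
\begin{proof}
The points $z_n=G_nr$ are all non-zero. If $z_n\in K$, the denominator of
$z_{n+1}$ is smaller in modulus than that of $z_n$. So there is a first $n$ with
$z_n\notin K$ or $x_n=0$. Put $z=z_n$, $y=G_n\infty$ and $Q=q(z)$. Then
$(z,y)\in\Omega$, and (\ref{move}) gives
\[
\frac1{\Theta(x,r)}=\frac{|U-V|}{Q^2},\qquad U=\iota(x_n-z),\quad V=\iota(y-z).
\]

Suppose that $Q=1$. Then $z$ is a non-zero integer, so $x_n-z$ is not an interior
point of $K$. Hence $|U-\ve|\le1$ for some $\ve$. Lemma \ref{B}, applied to
$(0,y-z)$, gives $|V-\ve|\le\rho$. Thus $|U-V|\le1+\rho$.

Suppose that $Q>1$. Some integer lies within $R_0$ of $z$, so Lemma \ref{A} gives
$|V|\le1/(1-R_0)$. This bound is less than $3.42$ for ${\bf Z}[i]$ and less than
$2.37$ for ${\bf Z}[\zeta]$. If $x_n=0$, then $|U|/Q^2\le1$, because $|z|\ge1/Q$.
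Otherwise $\re(z\bar\ve)>\frac12\ge\re(x_n\bar\ve)$ for some $\ve$. The number
\[
A=Q^2\bigl(2\re(z\bar\ve)-1\bigr)
\]
is a positive integer and $|x_n-z|\ge A/(2Q^2)$, so $|U|/Q^2\le2/A$. For
${\bf Z}[i]$, $A$ is even when $Q^2$ is $2$ or $4$. For ${\bf Z}[\zeta]$, $A$ is
divisible by $3$ when $Q^2=3$. Therefore $(|U|+|V|)/Q^2$ is at most
\[
\max\Bigl\{1+\frac{3.42}2,\ 2+\frac{3.42}5\Bigr\}=2.71
\quad\text{or}\quad
\max\Bigl\{1+\frac{2.37}3,\ 2+\frac{2.37}4\Bigr\}<2.6 ,
\]
respectively. In both cases this is less than $1+\rho$.
\end{proof}

\begin{prop}
For every $t>1/(1+\rho)$ there are a cusp $r$ and a non-empty open set of $x\in K$
for which $\Theta(x,r)<t$ and $r$ is not a convergent of $x$.
\end{prop}
\begin{proof}
Let $\phi_a(z)=a-\iota z$. Using these maps in place of $z\mapsto1/z-a$ changes the
digits and the remainders only by symmetries of $K$, and leaves the convergents
unchanged. Let
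\[
(a,b)=(1+i,\ 2+2i)\quad\text{or}\quad(1+\zeta,\ 1+2\zeta),
\]
and put $G=\phi_a\phi_b^N$ and $r=G^{-1}0$. As $N\to\infty$,
\[
G\infty\longrightarrow y_*=a-\frac{b}{|b|}\cdot\frac{|b|-\sqrt{|b|^2-4}}2 .
\]
This limit is $e^{\pi i/4}$ or $\frac12+\frac{\sqrt3}2\frac b{|b|}$. In both cases
it lies on the boundary of $B(\mu,\mu\rho)$, in the open first quadrant. So
$V_*=\iota y_*$ satisfies $1+V_*=\rho e^{i\psi}$ with $0<\psi<\pi/2$. Put
$U_*=-1-e^{i\psi}$. Then $|U_*-V_*|=1+\rho$, and the point
\[
a-\iota U_*=a+\tfrac12+\tfrac i2\tan\tfrac\psi2
\]
lies outside the closures of all the discs $B(\ve,1)$.

Take $N$ large, take any $U\in B(-1,1)$ close to $U_*$, and let
$x=G^{-1}\iota U$. Then $\Theta(x,r)=1/|U-\iota G\infty|<t$. The point
$\phi_b^Nx=\iota(a-\iota U)$ is interior to $K$. Since $|b|-R_0>2$, the map
$\phi_b^{-1}$ sends $K$ into $B(0,\frac12)\setminus\{0\}$. So the first $N$ steps
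in the expansion of $x$ are $\phi_b$, and there are no ties among them. Since
$\phi_b^Nr=\iota a\in K\setminus\{0\}$, we also have $\phi_b^kr\ne0$ for
$0\le k\le N$. Thus $r$ is none of $p_0/q_0,\ldots,p_N/q_N$.

Finally $Gx=\iota U\notin K$, so the next remainder satisfies $|x_{N+1}|<|Gx|$. By
(\ref{move}), $h(x,p_{N+1}/q_{N+1})<h(x,r)$. As $h$ decreases along the
convergents, $r$ does not occur later either.
\end{proof}

Both Hurwitz maps have an ergodic invariant probability measure equivalent to
Lebesgue measure \cite{ENN2}. The Corollary of \S3 therefore gives the following.

\medskip\noindent
{\bf Corollary} {\it For each of the two Hurwitz algorithms there is $C>0$ such
that, for a.e.\ $x\in{\bf C}$,
\[
\lim_{N\to\infty}\frac1N\,\sharp\Bigl\{1\le n\le N:\
|q_n|^2\Bigl|x-\frac{p_n}{q_n}\Bigr|<t\Bigr\}=Ct^2
\qquad\Bigl(0<t\le\frac1{1+\rho}\Bigr).
\]
The interval cannot be enlarged.}

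\end{document}
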